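\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Curves which become free after a change of coordinates]
{On plane curves which become free after a polynomial change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a reduced complex plane curve of degree $d$ and let $L$ be a general line. We prove that some polynomial automorphism of $\PP^2\setminus L$ transforms $C\cup L$ into a free curve if and only if $C$ is free or has no Jacobian syzygy of degree less than $(d-3)/2$. In particular, such an automorphism exists for every curve with simple singularities. As an application, the coordinate-free version of Terao's conjecture for complex affine line arrangements is false.
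\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$ and let $C:f=0$ be a reduced curve of degree $d\geq 3$ in $\PP^2$. The Jacobian syzygies of $f$ form the graded $S$-module
$$D_0(f)=\{(a,b,c)\in S^3 \ : \ af_x+bf_y+cf_z=0\},$$
whose initial degree is denoted by $mdr(f)$. The curve $C$ is {\it free}, with exponents $(d_1,d_2)$, if $D_0(f)$ has a basis with degrees $d_1\leq d_2$. In this case $d_1+d_2=d-1$.

A reduced affine curve $X\subset\C^2$ has many projective closures $\overline X$, one for each polynomial coordinate system on $\C^2$. We say that $X$ is {\it free in a given coordinate system} if the union of the corresponding closure with the line at infinity is a free curve. We say that $X$ is {\it potentially free} if this happens in at least one polynomial coordinate system.

A. Dimca has proved that an irreducible contractible curve is free in every coordinate system in which its degree satisfies a coprimality condition, see the proof of \cite[Theorem 1.5]{D}. He has also proved that deleting a line from a free curve gives a curve which is free or plus-one generated, see \cite[Theorem 1.1]{D}. Earlier series of free curves, due to Simis and Toh\u aneanu \cite{ST} and to Dimca and Sticlaru \cite{DSt}, are closures of contractible curves written in non-linear coordinates, see \cite[Remark 5.2]{D}. Free curves with more complicated topology have been constructed by adding lines \cite{DIPS}, by adding members of a pencil \cite{V}, or by taking Kummer covers \cite{AGLM}. All three operations change the complement.

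In this note we keep the affine curve and its complement fixed, and we make no assumption on their topology. Our main result decides when $X$ is potentially free, for a general line at infinity.

\begin{thm}
\label{thm1}
Let $C:f=0$ be a reduced curve of degree $d\geq3$ and let $L$ be a general line. Then the affine curve $X=C\setminus L$ in $\PP^2\setminus L=\C^2$ is potentially free if and only if $C$ is free or
$$mdr(f)\geq \frac{d-3}{2}.$$
\end{thm}

The existence part rests on the following criterion, in which $X$ may be tangent to the line at infinity or singular along it.

\begin{thm}
\label{thm2}
Let $X:F(x,y)=0$ be a reduced affine curve with $\deg_yF=2j+1\geq 3$. Assume that no non-zero polynomial vector field $a\partial_x+b\partial_y$ with $\deg_ya\leq j-1$ and $\deg_yb\leq j$ is tangent to $X$. Then $X$ is potentially free.
\end{thm}

Theorem \ref{thm1} applies to curves which are very far from being free, such as smooth or nodal curves of large degree.

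\begin{cor}
\label{cor1}
Assume that $C$ has at most simple singularities and that $L$ is general. Then in suitable polynomial coordinates on $\PP^2\setminus L$ the curve $X=C\setminus L$ is free, and its closure $\overline X$ is free or plus-one generated.
\end{cor}

When there are no rational components, we get a statement about the complement as an abstract surface.

\begin{cor}
\label{cor2}
Assume that $C$ has no rational component and that $L$ is general. Then $\PP^2\setminus(C\cup L)$ is isomorphic to the complement of some free plane curve if and only if $C$ is free or $mdr(f)\geq (d-3)/2$.
\end{cor}

Terao's conjecture states that the freeness of an arrangement depends only on its intersection lattice. It holds for at most $20$ complex lines \cite{AS}, and Tsujie has disproved it over $\mathbb F_{121}$, see \cite{Ts}. We do not settle this conjecture over $\C$. However, Theorem \ref{thm1} and the recent examples of Anghel, Anghel and Stan \cite{AAS} disprove its coordinate-free version.

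\begin{cor}
\label{cor3}
There are two arrangements of $30$ lines in $\C^2$ with isomorphic intersection posets, such that one of them is potentially free and the other is not.
\end{cor}

In Section 3 we deduce Theorem \ref{thm1} and its corollaries from Theorem \ref{thm2}, and Section 4 contains examples. Theorem \ref{thm2} is proved in Section 5 using two triangular automorphisms. The first one produces a pencil of affine lines on which the bundle of logarithmic vector fields has only the mildest jumps. The second one is a substitution $y\mapsto y+x^N$, as in the examples of \cite{DSt}.

\section{Some preliminaries}

Let $R=\C[x,y]$, let $X:F=0$ be a reduced curve, and let
$$M=\{\theta\in Der(R) \ : \ \theta(F)\in (F)\}$$
be the module of vector fields tangent to $X$. It is reflexive of rank two, hence projective, and hence free. We set
$$\theta\wedge\eta=\theta(x)\eta(y)-\theta(y)\eta(x).$$
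A polynomial change of coordinates multiplies this by a non-zero constant. By Saito's criterion \cite{Sa}, $F$ divides $\theta\wedge\eta$ for all $\theta,\eta\in M$, and $\theta,\eta$ form a basis exactly when the quotient is a non-zero constant.

Let $Z(\theta)\subset\C^2$ be the common zero set of the two coordinates of $\theta$ in a basis of $M$. If $Z(\theta)$ is finite, any $\eta\in M$ with $\theta\wedge\eta=0$ is a polynomial multiple of $\theta$. If $Z(\theta)$ is empty, $\theta$ is part of a basis.

Given a coordinate system, $\deg\theta$ is the maximal degree of the two components of $\theta$. Given an ordered coordinate system $(x,y)$, the {\it height} of $\theta$ is
$$|\theta|=\max(\deg_y\theta(x),\ \deg_y\theta(y)-1).$$
Thus $\deg_y(\theta\wedge\eta)\leq|\theta|+|\eta|+1$. The hypothesis of Theorem \ref{thm2} says that $|\theta|\geq j$ for all non-zero $\theta\in M$.

\begin{lem}
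\label{lemA}
The curve $X$ is free in a coordinate system if and only if $M$ has a basis with $\deg\theta_1+\deg\theta_2\leq\deg F$ in this system.
\end{lem}

\proof Let $f$ be the homogenization of $F$. The module $D_0(zf)$ is isomorphic to the module of derivations of $S$ which kill $z$ and preserve $(f)$, since both are complements to the Euler derivation. Setting $z=1$ maps the latter module onto $M$, which gives one implication. Conversely, given such a basis, the inequality is an equality because $\theta_1\wedge\theta_2=cF$. The homogenizations of $\theta_1,\theta_2$ and the Euler derivation then have determinant $\pm czf$, and Saito's criterion applies.
\endproof

In the next lemma the coordinates are $(x,u)$, and $w$ is the weighted degree with $w(x)=1$ and $w(u)=2$. For a vector field, $w(\theta)$ is the maximal weight of its two components.

\begin{lem}
\label{lemB}
Let $\theta_1,\theta_2$ be a basis of $M$ and let $m=\deg\theta_1$. Assume that one component of $\theta_1$ has weight $m$ and contains the monomial $x^m$, and that
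$$3m+w(\theta_2)\leq 2\deg F.$$
Then $X$ is free in the coordinates $(x,u)$, with exponents $m$ and $\deg F-m$.
\end{lem}

\proof Let $g_1$ be this component of $\theta_1$ and $h_1$ the other one. Let $g_2,h_2$ be the corresponding components of $\theta_2$. Up to a constant, $g_1$ is monic of degree $m$ in $x$, and division by $g_1$ in $\C[u][x]$ does not increase the weight. After subtracting a multiple of $\theta_1$ from $\theta_2$, every monomial $x^iu^k$ of $g_2$ therefore satisfies $i<m$ and $i+2k\leq 2\deg F-3m$. Hence $\deg g_2\leq\deg F-m$. The equality $g_1h_2-g_2h_1=cF$ now gives $\deg h_2\leq\deg F-m$, and we apply Lemma \ref{lemA}.
\endproof

Let $E_C$ be the rank two vector bundle on $\PP^2$ associated with $D_0(f)$. It has $c_1=1-d$, and $E_C(1)\subset T_{\PP^2}$ is the sheaf of vector fields tangent to $C$. If $L:z=0$ is not a component of $C$ and $X=C\setminus L$, then $M$ is the module of sections of $E_C$ on $\C^2$. A syzygy $(A_1,A_2,A_3)$ of degree $e$ gives an element of $M$ of the form
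\begin{equation}
\label{eq1}
\theta=h\,(x\partial_x+y\partial_y)+a_0\partial_x+b_0\partial_y,\qquad \deg h,\ \deg a_0,\ \deg b_0\leq e,
\end{equation}
where $h=-A_3(x,y,1)$. For $e=mdr(f)$, a non-zero section of $E_C(e)$ has finitely many zeros, by the minimality of $e$. It has none if and only if $C$ is free, because extensions of line bundles on $\PP^2$ split.

\begin{lem}
\label{lemC}
Let $j=\lfloor (d-1)/2\rfloor$. If $mdr(f)\geq j$, then $E_C|_\ell=\OO_\ell(-j)\oplus\OO_\ell(j+1-d)$ for a general line $\ell$.
\end{lem}

\proof If $mdr(f)\geq(d-1)/2$, then $E_C$ is semistable and this is the Grauert--M\"ulich theorem, see \cite{OSS}. Otherwise $d=2j+2$ and $mdr(f)=j$. On a line missing the zeros of a minimal syzygy, $E_C$ is then an extension of $\OO_\ell(-j-1)$ by $\OO_\ell(-j)$, and this extension splits.
\endproof

\section{The proofs of the main result and of its corollaries}

In this section we take Theorem \ref{thm2} for granted. We set $e=mdr(f)$, fix a non-zero syzygy of degree $e$, and denote by $\theta$ the corresponding vector field \eqref{eq1}. The general line $L:z=0$ is transversal to $C$ and misses the zeros of this section of $E_C(e)$. So $Z(\theta)$ is finite, and it is empty exactly when $C$ is free.

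\subsection{Proof of Theorem \ref{thm1}: the condition is necessary}

Assume that $C$ is not free and that $d\geq 2e+4$. Let $(v_1,v_2)$ be any polynomial coordinate system, and let $\delta$ denote the degree with respect to it. We claim that
\begin{equation}
\label{eq2}
2\delta(\theta)<\delta(F).
\end{equation}
If the change of coordinates is affine, this is clear, since $\deg\theta\leq e+1$. Otherwise, after a linear change of $(x,y)$, we may assume that
$$\nu=\delta(x)<\mu=\delta(y).$$
Indeed, if $\delta(x)=\delta(y)>1$, the leading forms of $x$ and $y$ have zero Jacobian and the same degree, so they are proportional.

The leading form of $F(x,y)$ is square free, so it contains $y^d$ or $xy^{d-1}$. The first of these two monomials which occurs in $F$ has larger degree $\delta$ than all the other monomials of $F$. Hence
$$\delta(F)\geq (d-1)\mu+\nu.$$
Up to a constant factor, the form $\theta(v_1)dv_2-\theta(v_2)dv_1$ equals
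$$\theta(x)dy-\theta(y)dx=h\,(x\,dy-y\,dx)+a_0\,dy-b_0\,dx.$$
It follows that $\delta(\theta)\leq (e+1)\mu+\nu-1$. Therefore
$$2\delta(\theta)<(2e+3)\mu+\nu\leq\delta(F),$$
which proves \eqref{eq2}.

If $X$ were free in the coordinates $(v_1,v_2)$, Lemma \ref{lemA} would give a basis element $\theta_1$ with $2\delta(\theta_1)\leq\delta(F)$. Then $\theta\wedge\theta_1$ is a multiple of $F$ of degree less than $\delta(F)$, so it vanishes and $\theta=g\theta_1$ for a polynomial $g$. This is impossible, since $Z(\theta)$ is finite and non-empty.

\subsection{Proof of Theorem \ref{thm1}: the condition is sufficient}

In each of the four cases below we choose a point $P\in L$, and linear coordinates such that $P=(0:1:0)$. On a line $\ell:x=x_0z$, a pair $(a(y),b(y))$ with $\deg a\leq k$ and $\deg b\leq k+1$ defines a section $a\partial_x+b\partial_y$ of $T_{\PP^2}(k-1)|_\ell$.

\medskip

\noindent {\bf Case 1}: $d=2j+1$ and $e\geq j$.

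By Lemma \ref{lemC} we may choose $P\notin C$ such that $E_C|_\ell=\OO_\ell(-j)^2$ for a general line $\ell$ through $P$. Then $\deg_yF=2j+1$. Near $P$ we have $E_C=T_{\PP^2}(-1)$. So a non-zero element of $M$ of height less than $j$ would restrict to a non-zero section of $E_C(j-1)|_\ell$, which is impossible. Theorem \ref{thm2} applies.

\medskip

\noindent {\bf Case 2}: $d=2j+2$ and $e\geq j$.

For a general line $\ell$, the bundle $E_C(j)|_\ell=\OO_\ell\oplus\OO_\ell(-1)$ has a unique non-zero section $s_\ell$, up to a scalar. Its image in $T_{\PP^2}(j-1)|_\ell=\OO_\ell(j)\oplus\OO_\ell(j+1)$ cannot vanish at all the $d$ points of $\ell\cap C$. Non-vanishing is an open condition on the pair formed by the line and the point. Hence $C$ has a component such that, for a general point $P$ on it and a general line $\ell$ through $P$, the image of $s_\ell$ does not vanish at $P$. As $L$ is general, it contains such a point $P$, and then $\deg_yF=2j+1$.

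Suppose that $0\neq\eta\in M$ has height less than $j$. Then $z\eta|_\ell$ is a non-zero section of $T_{\PP^2}(j-1)|_\ell$ which vanishes at $P$. It lies in $E_C(j)|_\ell$ away from $P$. It does so at $P$ as well, since this subsheaf has colength one at $P$. Thus it is a multiple of $s_\ell$, a contradiction. Again Theorem \ref{thm2} applies.

\medskip

For the last two cases we need a computation. Since $e<d$, the bundle $T_{\PP^2}(e-1-d)$ has no sections. So $\theta$, regarded as a section of $T_{\PP^2}(e-1)$, does not vanish along the whole of $C$. It is tangent to $C$, and hence transversal to $L$ at some point of $C\cap L$. It is then transversal to $L$ at a general point of $L$ too. If $P$ is a point of transversality, the coefficient $\gamma$ of $y^e$ in $h$ is non-zero. Put $u=y-x^2$. Since $\theta(u)=\theta(y)-2x\theta(x)$, formula \eqref{eq1} gives
\begin{equation}
\label{eq3}
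w(\theta(x))\leq 2e+1,\qquad w(\theta(u))\leq 2e+2,
\end{equation}
and the coefficient of $x^{2e+2}$ in $\theta(u)$ is $-\gamma\neq0$.

\medskip

\noindent {\bf Case 3}: $d=2e+3$.

Choose a point of transversality $P\in C\cap L$. Then $F$ contains $xy^{d-1}$ but not $y^d$. So $F(x,u+x^2)$ has degree $2d-1=2j+1$ in $x$, where $j=2e+2$. In the ordered coordinates $(u,x)$ we have $|\theta|=j$. If $\eta\in M$ has $|\eta|<j$, then $\theta\wedge\eta$ is a multiple of $F$ of degree at most $2j$ in $x$, so it vanishes. Thus $\eta$ is a polynomial multiple of $\theta$, and hence $\eta=0$. Theorem \ref{thm2} applies in the coordinates $(u,x)$.

\medskip

\noindent {\bf Case 4}: $C$ is free and $d\geq 2e+4$.

Choose a point of transversality $P\in L\setminus C$. Then $F(x,u+x^2)$ has degree $2d$. A basis of $D_0(f)$ gives a basis $\theta,\theta_2$ of $M$, and $w(\theta_2)\leq 2(d-1-e)+2$ as in \eqref{eq3}. Lemma \ref{lemB} applies with $m=2e+2$, since $3(2e+2)+2(d-e)\leq 4d$.

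\subsection{Proof of Corollary \ref{cor1}}

If $C$ is smooth, then $mdr(f)=d-1$. If $C$ has weighted homogeneous singularities and $\alpha$ is the least of their Arnold exponents, then $mdr(f)\geq\alpha d-2$ by \cite[Theorem 2.1]{DSe}. For simple singularities $\alpha>1/2$, so $2\,mdr(f)\geq d-3$ and Theorem \ref{thm1} applies. The claim about $\overline X$ follows from \cite[Theorem 1.1]{D}.

\subsection{Proof of Corollary \ref{cor2}}

An isomorphism from $\PP^2\setminus(C\cup L)$ onto $\PP^2\setminus C'$ extends to a Cremona transformation $\phi$. The Jacobian curve of $\phi$ is the union of the contracted curves, and it contains the base points. The contracted curves are rational and lie in $C\cup L$, so only $L$ can be contracted. Hence $\phi$ is an open immersion on $\C^2=\PP^2\setminus L$. Its image has trivial Picard group and only constant units, so it is the complement of a line $L'$. Therefore $C'=\overline{\phi(X)}\cup L'$, where $\phi$ is a polynomial change of coordinates. The claim now follows from Theorem \ref{thm1}.

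\subsection{Proof of Corollary \ref{cor3}}

For all $n,k\geq2$, \cite[Theorem 1.2]{AAS} gives two non-free arrangements of $k(4n+1)+3$ lines in $\PP^2$ with isomorphic lattices, whose invariants $mdr$ are $2kn+1$ and $2kn+k+1$. For $n=2$ and $k=3$ we get $d=30$ and the values $13<27/2<16$. Removing a general line from $\PP^2$ gives affine arrangements with isomorphic intersection posets. By Theorem \ref{thm1}, only the second one is potentially free.

\section{Examples}

\begin{ex}
The elliptic curve $F=y^3-y-x^2=0$ is not free in the coordinates $(x,y)$. The vector fields
$$\eta_1=(2y+3x^2)\partial_x+2xy\,\partial_y,\qquad \eta_2=(9x^2y+2)\partial_x+2x(3y^2-2)\partial_y$$
belong to $M$, and $\eta_1\wedge\eta_2=12xF$. The fields
$$\theta_1=3(2-3N)x^2\eta_1+2N\eta_2,\qquad \theta_2=(2N\eta_1-y\theta_1)/x$$
are polynomial and satisfy $\theta_1\wedge\theta_2=-48N^2F$. For $u=y-x^N$ we get
$$\theta_1(u)=3(3N-2)^2x^{N+3}+12Nxyu+6(2-3N)x^3u-4N^2x^{N-1}-8Nx.$$
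For $N\geq 11$, Lemma \ref{lemB} applies with $m=N+3$ and $w(\theta_2)\leq 2N+2$. Hence the closure of
$$(u+x^N)^3-(u+x^N)-x^2=0,$$
together with the line at infinity, is free with exponents $(N+3,2N-3)$.
\end{ex}

\begin{ex}
(i) The rational cuspidal curve $C:xy^{d-1}+z^d=0$ has $mdr(f)=1$. Its minimal syzygy $((d-1)x,-y,0)$ vanishes at the point $(0:0:1)\notin C$, so $C$ is not free. For a general line $L$, the curve $C\setminus L$ is potentially free exactly when $d\leq5$.

(ii) Let $C$ be the union of at least four smooth members of a general pencil of cubics, spanned by $g_1$ and $g_2$. The syzygy $\nabla g_1\times\nabla g_2$ has degree $4<(d-3)/2$ and vanishes exactly at the nodes of the singular members. Hence $C$ is not free. By Corollary \ref{cor2}, no free curve has complement isomorphic to $\PP^2\setminus(C\cup L)$.
\end{ex}

\section{The proof of Theorem \ref{thm2}}

For $x_0\in\C$, let $M_{x_0}\subset\C[y]^2$ be the module of restrictions to the line $x=x_0$ of the pairs $(\theta(x),\theta(y))$, for $\theta\in M$. Heights are defined on $M_{x_0}$ by the same formula as on $M$. We first treat the case where these heights are under control on every vertical line.

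\begin{prop}
\label{propA}
Assume that $F$ is monic in $y$ of degree $2j+1\geq3$. Assume that the non-zero elements of $M_{x_0}$ have height at least $j-1$ for every $x_0\in\C$, and at least $j$ for some $x_0$. Then $X$ is potentially free.
\end{prop}

\proof Since $F$ is monic, $X$ is closed in $\C\times\PP^1$. Let $V$ be the subsheaf of $\OO(j)\oplus\OO(j+1)$ on $\C\times\PP^1$ which is given by $M$ on $\C^2$ and is the whole sheaf outside $X$. It is locally free. Its restriction $V_{x_0}$ to a fiber has degree $0$, and $H^0(V_{x_0}(k))$ consists of the elements of $M_{x_0}$ of height at most $j+k$. So each $V_{x_0}$ is $\OO^2$ or $\OO(1)\oplus\OO(-1)$, and the first case occurs. In both cases $H^1(V_{x_0})=0$. By base change,
$$W=\{\theta\in M \ : \ |\theta|\leq j\}$$
is a free $\C[x]$-module of rank two, with fibers $H^0(V_{x_0})$. Fix a basis $\eta_1,\eta_2$ of $W$.

Let $\lambda:W\to\C[x]^2$ send $\theta$ to the coefficients of $y^j$ in $\theta(x)$ and of $y^{j+1}$ in $\theta(y)$. Set $D=\det\lambda\in\C[x]$, so that $\eta_1\wedge\eta_2=DF$. The kernel of $\lambda(x_0)$ is $H^0(V_{x_0}(-1))$. Hence $D\neq0$, and $\lambda(x_0)$ has rank one at each root $x_0$ of $D$. After a translation in $x$ we may assume that $D(0)\neq0$.

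Let $N$ be a large integer. Below, $O(1)$ denotes a quantity bounded independently of $N$. Let $\theta_1\in W$ be the image of the vector $(x,N)$ under the adjugate matrix of $\lambda$, so that
\begin{equation}
\label{eq4}
\lambda(\theta_1)=(xD,ND).
\end{equation}
At a root $x_0$ of $D$, the kernel of the adjugate matrix is the line $\operatorname{im}\lambda(x_0)$. For large $N$ this line does not contain $(x_0,N)$, because $x_0\neq0$. So $\theta_1$ restricts to a non-zero section of $V_{x_0}(-1)=\OO\oplus\OO(-2)$. On the other fibers it restricts to a non-zero section of $\OO^2$. Such sections vanish nowhere, and hence $Z(\theta_1)=\emptyset$. Choose $\theta_2\in M$ with $\theta_1\wedge\theta_2=F$.

The coordinates of $\theta_1$ in the basis $\eta_1,\eta_2$ are coprime polynomials of degree $O(1)$. So there is $\eta\in W$, with coordinates of degree $O(1)$, such that $\theta_1\wedge\eta=DF$. Then
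\begin{equation}
\label{eq5}
\eta=D\theta_2+g\theta_1
\end{equation}
for some $g\in R$. Changing $\theta_2$ by a multiple of $\theta_1$, we may assume that $\deg_xg<\deg D$.

We claim that $\deg_yg\leq1$. Modulo $D$, the field $\theta_1$ has height at most $j-1$. Let $v\in\C[x]^2$ consist of the coefficients of $y^{j-1}$ in $\theta_1(x)$ and of $y^j$ in $\theta_1(y)$. By hypothesis $v$ does not vanish at any root of $D$. Suppose that $g$ has leading term $g_k(x)y^k$ with $k\geq2$. Since $|\eta|\leq j$, equation \eqref{eq5} gives $g_kv\equiv0$ modulo $D$. Then $D$ divides $g_k$, a contradiction.

Now we pass to the coordinates $(x,u)$ with $u=y-x^N$. We have
$$x\theta_1(u)=\big(x\theta_1(y)-Ny\theta_1(x)\big)+Nu\,\theta_1(x).$$
By \eqref{eq4}, the term in parentheses has degree at most $j$ in $y$. Let $\beta(x)$ be its coefficient of $y^j$, which has degree at most $O(1)$. Up to terms of weight at most $(j-1)N+O(1)$, we get
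$$\theta_1(x)=x^{jN+1}D,\qquad \theta_1(u)=x^{jN-1}\beta+Nx^{jN}Du.$$
Let $m=\deg\theta_1=jN+O(1)$. If $\deg\beta\leq\deg D+2$, then $\theta_1(x)$ has weight $m$ and contains $x^m$. If $\deg\beta\geq\deg D+3$, the same holds for $\theta_1(u)$.

Finally, $w(\eta)\leq(j+1)N+O(1)$ and $w(g)\leq N+O(1)$. So \eqref{eq5} gives $w(\theta_2)\leq(j+1)N+O(1)$. For large $N$,
$$3m+w(\theta_2)\leq(4j+1)N+O(1)\leq(4j+2)N=2\deg F,$$
and Lemma \ref{lemB} applies.
\endproof

Assume now the hypothesis of Theorem \ref{thm2}. We will find $p\in\C[x]$ such that Proposition \ref{propA} applies in the ordered coordinates $(u,x)$, where $u=y-p(x)$. The degree of a rational function of $x$ is the degree of its numerator minus that of its denominator, and $O(x^r)$ denotes a rational function of degree at most $r$.

\medskip

\noindent {\bf Step 1.} The height along a curve $y=p(x)$.

Let $K=\C(x)$. As in the proof above, $M\otimes_{\C[x]}K$ defines a subsheaf of degree $0$ of $\OO(j)\oplus\OO(j+1)$ on $\PP^1_K$. By hypothesis its twist by $-1$ has no sections, so it is trivial. Hence $M\otimes K$ has a $K[y]$-basis of the form
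$$e_1=(y^j+r_1y^{j-1}+\cdots)\partial_x+(r_2y^j+\cdots)\partial_y,$$
$$e_2=(r_3y^{j-1}+\cdots)\partial_x+(y^{j+1}+r_4y^j+\cdots)\partial_y.$$
Fix $k\geq1$ such that all the coefficients occurring here are $O(x^{k-1})$.

Choose $0\neq G\in\C[x]$ with $GM\subset Re_1+Re_2$. Writing $G\theta=Ae_1+Be_2$, we identify $M$ with a submodule $M'\subset R^2$. Let $F_0(x)$ be the coefficient of $y^{2j+1}$ in $F$. Since $e_1\wedge e_2=F/F_0$, the determinant of $M'$ is $\Delta=G^2F_0\in\C[x]$. Put $l=\deg\Delta$. For $p\in\C[x]$, let $\Lambda(p)\subset\C[x]^2$ be the image of $M'$ under the substitution $y=p$. It has colength $l$ and contains $\Delta\C[x]^2$.

From now on $N$ is a large integer such that $N+l-1=2n$ is even. Let $p$ have degree $N$. Put $u=y-p$ and
$$j'=jN+n-\deg G.$$
Then $F(x,u+p)$ has degree $(2j+1)N+\deg F_0=2j'+1$ in $x$, with constant leading coefficient.

Put $\tau=p'/p$ and $\rho(\tau)=r_3\tau^2+(r_1-r_4)\tau-r_2$. Along $y=p$ we have $e_i(u)=e_i(y)-\tau p\,e_i(x)$. Expanding in powers of $1/p$, we get
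\begin{equation}
\label{eq6}
\sigma(p):=-\frac{e_1(u)}{e_2(u)}=\tau+\frac{\rho(\tau)}{p}+O(x^{2k-2N}).
\end{equation}
With $\sigma=\sigma(p)$, we have along the same curve
$$G\theta(u)=(B-\sigma A)\,e_2(u),$$
$$G\theta(x)=A\,(e_1(x)+\sigma e_2(x))+(B-\sigma A)\,e_2(x).$$
Here $\deg e_2(u)=(j+1)N$, $\deg e_1(x)=jN$, $\deg e_2(x)<jN$ and $\deg\sigma=-1$. Therefore, in the ordered coordinates $(u,x)$, the restriction of $\theta$ to $u=0$ has height
\begin{equation}
\label{eq7}
j'-n+\|(A,B)\|_\sigma,
\end{equation}
where $(A,B)\in\Lambda(p)$ and
$$\|(A,B)\|_\sigma=\max(\deg(B-\sigma A)+N,\ \deg A-1).$$
This last quantity depends only on $\sigma$ modulo $O(x^{-N-1})$.

\medskip

\noindent {\bf Step 2.} One can prescribe $\sigma$.

Let $\Sigma$ be the affine space, of dimension $N-k$, of the Laurent polynomials
$$s=\frac Nx+\sum_{r=k+1}^Ns_rx^{-r}.$$
For $s\in\Sigma$, let $P_s$ be the polynomial part of the formal solution $x^N(1+\cdots)$ of the equation $P'/P=s$ at infinity. Then $P_s'/P_s=s+O(x^{-N-1})$.

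Choose a polynomial $q$ of degree at most $k$ such that
$$q'-Nq/x+\rho(N/x)=O(x^{-1}).$$
This is possible, since $\rho(N/x)=O(x^{k-1})$ and the operator $q\mapsto q'-Nq/x$ sends $x^i$ to $(i-N)x^{i-1}$. Note that $q$ does not depend on $s$. We claim that
\begin{equation}
\label{eq8}
\sigma(\ep P_s+q+t)=s+O(x^{-N-1})\quad\text{for all }\ep\in\C^*,\ t\in\C.
\end{equation}
Indeed, for $p=\ep P_s+q+t$ we have
$$\tau-\frac{P_s'}{P_s}=\frac{q'-(q+t)P_s'/P_s}{p}=\frac{q'-Nq/x+O(x^{-1})}{p}.$$
In particular $\tau=N/x+O(x^{-k-1})$, and so $\rho(\tau)=\rho(N/x)+O(x^{-1})$. Substituting in \eqref{eq6} gives \eqref{eq8}.

\medskip

\noindent {\bf Step 3.} A dimension count.

Let $\Lambda\subset\C[x]^2$ be any submodule of colength $l$ containing $\Delta\C[x]^2$. For $i=1,2$, let $\Sigma_i(\Lambda)$ be the set of those $s\in\Sigma$ for which some non-zero $(A,B)\in\Lambda$ satisfies $\|(A,B)\|_s\leq n-i$. We claim that, if $N$ is large in terms of $k$ and $l$ only, then
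\begin{equation}
\label{eq9}
\dim\Sigma_i(\Lambda)\leq\dim\Sigma-(2i-1).
\end{equation}

Take such a pair $(A,B)$. Then $\deg(B-sA)\leq n-i-N\leq-k-1$, so $A\neq0$. Put $a=\deg A\leq n-i+1$. The pair belongs to the vector space
$$H_a=\{(A,B)\in\Lambda \ : \ \deg A\leq a,\ \deg(B-NA/x)\leq a-k-1\}.$$
Suppose that $a\geq l+k$. The pairs in $\C[x]^2$ which satisfy these two inequalities form a space of dimension $2a+1-k$. This space contains all pairs of polynomials of degree less than $l$, so it maps onto $\C[x]^2/\Lambda$. Thus $\dim H_a=2a+1-k-l$. For $a<l+k$ we get $\dim H_a\leq\dim H_{l+k}=l+k+1$.

The class of $(A,B)$ in $\PP(H_a)$ determines $s$ modulo $O(x^{n-i-N-a})$. This leaves at most $n-i-a+1$ of the coefficients $s_r$ free. So each $a\geq l+k$ contributes to $\Sigma_i(\Lambda)$ a set of dimension at most
$$(2a-k-l)+(n-i-a+1)\leq 2n-2i+2-k-l=(N-k)-(2i-1).$$
Each $a<l+k$ contributes a set of dimension at most $l+k+n$, which is less than $N-k-3$ for large $N$. This proves \eqref{eq9}.

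\medskip

\noindent {\bf Step 4.} The choice of the pencil.

The module $\Lambda(\ep P_s+q+t)$ depends on $s$, so Step 3 cannot be applied to it directly. This dependence disappears at $\ep=0$. To pass from $\ep=0$ to $\ep\neq0$, we let $t$ vary in $\PP^1$.

Extend $M'$ to a coherent subsheaf of $\OO^2$ on $\C\times\PP^1$ which equals $\OO^2$ where $\Delta\neq0$, and take its reflexive hull $\mathcal M$. It is locally free, and the inclusion $\mathcal M\to\OO^2$ has determinant $\Delta$. Fix $s\in\Sigma$, and pull this inclusion back by the morphism
$$\C\times\C\times\PP^1\to\C\times\PP^1,\qquad (x,\ep,t)\mapsto(x,\ep P_s(x)+q(x)+t).$$
For each $(\ep,t)$, the image is a submodule $\Lambda^s_{\ep,t}\subset\C[x]^2$ with determinant $\Delta$. So we get an algebraic family of submodules of colength $l$ containing $\Delta\C[x]^2$. For $t\in\C$ we have $\Lambda^s_{\ep,t}=\Lambda(\ep P_s+q+t)$. The module $\Lambda_t=\Lambda^s_{0,t}$ does not depend on $s$.

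The condition $s\in\Sigma_i(\Lambda)$ is closed in the pair $(s,\Lambda)$. Indeed, it says that a linear system, whose unknowns are the coefficients of two polynomials of degree at most $n$, has a non-zero solution. By \eqref{eq9}, the set
$$\Sigma_1(\Lambda_0)\cup\bigcup_{t\in\PP^1}\Sigma_2(\Lambda_t)$$
has smaller dimension than $\Sigma$. Fix $s$ outside this set.

The pairs $(\ep,t)$ with $s\in\Sigma_2(\Lambda^s_{\ep,t})$ form a closed subset of $\C\times\PP^1$ which misses $\ep=0$. Since $\PP^1$ is complete, its projection to $\C$ is a proper closed subset, hence finite. Likewise, $s\in\Sigma_1(\Lambda^s_{\ep,0})$ for only finitely many $\ep$. Choose $\ep\neq0$ outside these two finite sets and put
$$u=y-\ep P_s(x)-q(x).$$
Apply \eqref{eq7} and \eqref{eq8} to the polynomials $\ep P_s+q+t$. They show that the non-zero restrictions of elements of $M$ to the line $u=t$ have height at least $j'-1$ for every $t\in\C$, and at least $j'$ for $t=0$. Hence Proposition \ref{propA} applies in the ordered coordinates $(u,x)$, and $X$ is potentially free. This completes the proof of Theorem \ref{thm2}.

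\end{document}
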